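\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\bar\partial}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\wt}{\widetilde}

\begin{document}

\begin{center}
{\Large A short proof of the theorem of Ramis--Sibuya type\\[2pt]
for composite asymptotic expansions}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\section{Summary.}

This note gives a short proof of the key theorem in the memoir \cite{FS1} of A.~Fruchard and R.~Sch\"afke. We first recall the setting. Near a turning point of a singularly perturbed equation $\varepsilon y'=\Phi(x,y,\varepsilon)$, a power series in $\varepsilon$ usually fails to approximate the solutions uniformly. Fruchard and Sch\"afke replace it by a \emph{composite asymptotic expansion}
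\[
\sum_{n\ge0}\Big(a_n(x)+g_n\big(\tfrac x\eta\big)\Big)\eta^n,\qquad \eta^p=\varepsilon ,
\]
with a \emph{slow part} $(a_n)$ and a \emph{fast part} $(g_n)$. Their key theorem \cite[Th\'eor\`eme 5.1]{FS1} produces such expansions, with Gevrey bounds, from bounded holomorphic functions on overlapping sectors whose differences are exponentially small. They deduce from it the composition theorem for Gevrey composite expansions and the existence of these expansions at turning points, on which their results on canards and resonance rest.

The proof in \cite{FS1}, the only one known to us, uses Cauchy--Heine integrals successively in $x$, in $\eta$ and in $X=x/\eta$. Much of its length is spent on choosing and moving paths of integration, and on the points close to these paths. Domains that avoid a neighbourhood of $X=0$ need a further argument.

We keep the outline of that proof but use no paths. Our tool is a lemma in one variable (Lemma~\ref{lem}). It allows functions that are only approximately holomorphic, so that we may use smooth cut-offs. It also allows an arbitrary rate of decay, so that the bound obtained from it in one variable can serve as its hypothesis in the other. All the estimates of the theorem follow from this lemma. We obtain the full statement, with the same domains and the same Gevrey types. Apart from elementary analysis, we use only that $1/(\pi z)$ is a fundamental solution of $\partial/\partial\bar z$. Neither the classical Ramis--Sibuya theorem nor any result of \cite{FS1} is assumed. The origin of the ideas is discussed in Section~\ref{hist}.

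\medskip\noindent
{\bf Keywords:} composite asymptotic expansion, Gevrey series, Ramis--Sibuya theorem, turning point, Cauchy transform.

\medskip\noindent
{\bf AMS classification:} 30E15, 34E20, 34M30, 34M60, 41A60.

\tableofcontents

\section{An introductory example.}\label{ex}

This example explains the form of the estimates; it plays no part in the proof. The functions
\[
U^\pm(X)=e^{X^2}\int_{\pm\infty}^Xe^{-T^2}\,dT
\]
give solutions $\eta\,U^\pm(x/\eta)$ of $\eta^2y'=2xy+\eta^2$, an equation with a simple turning point (compare \cite[\S2.1]{FS1}). Fix $0<\gamma<\frac\pi4$. On the sectors $|\arg(\pm X)|<\frac\pi2+\gamma$ they are bounded and have the same expansion $\sum d_mX^{-m}$ at infinity. Here $d_m=0$ for even $m$, and $|d_m|=\Gamma(\frac m2)/(2\sqrt\pi)$ for odd $m$.

For $|x|<r_0<1$, consider $y^\pm(x,\eta)=U^\pm(X)/(1-x)$, where $X=x/\eta$. Since $U^--U^+=\sqrt\pi\,e^{X^2}$, we have $y^--y^+=O(e^{-B|X|^2})$ on the overlap of the sectors, with $B=\cos2\gamma$. Put
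\[
g_n^\pm(X)=X^n\Big(U^\pm(X)-\sum_{m\le n}d_mX^{-m}\Big)\sim\sum_{m\ge1}d_{n+m}X^{-m}.
\]
The relation $Xg_n^\pm=d_{n+1}+g_{n+1}^\pm$ gives, by induction on $N$,
\[
y^\pm(x,\eta)=\sum_{n<N}\Big(\frac{d_n}{1-x}+g_n^\pm(X)\Big)\eta^n+\frac{d_N+g_N^\pm(X)}{1-x}\,\eta^N .
\]
Thus a jump between sectors in $X$ is enough to make the series in $\eta$ diverge. Moreover, the growth of the $m$-th coefficient of $g_n^\pm$ is described by a single Gamma function of $n+m$. Both features appear in Theorem~\ref{thm}.

\section{Sectors and coverings.}

\subsection{Notation.}

We write $D(0,r)$ for the open disc of radius $r$, and
\[
S(\alpha,\beta,r)=\{x\in\C\ ;\ 0<|x|<r,\ \alpha<\arg x<\beta\}.
\]
As in \cite{FS1}, sectors are subsets of $\C$. The \emph{quasi-sector} $V(\alpha,\beta,r,\mu)$ is $S(\alpha,\beta,r)\cup D(0,\mu)$ if $\mu>0$, and $S(\alpha,\beta,r)\cap\{|x|>-\mu\}$ if $\mu\le0$.

Let $\db=\partial/\partial\bar z$, with a subscript for the variable when needed, and let $\lambda$ be Lebesgue measure on $\C$. The integral of $1/|\zeta|$ over a disc of given radius is largest when the disc is centred at $0$. Hence
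\begin{equation}\label{disc}
\frac1\pi\int_{|\zeta|<s}\frac{d\lambda(\zeta)}{|z-\zeta|}\le 2s\qquad(z\in\C,\ s>0).
\end{equation}
If $\phi$ is smooth, bounded and integrable on $\C$, then its \emph{Cauchy transform}
\[
\PP\phi(z)=\frac1\pi\int_\C\frac{\phi(\zeta)}{z-\zeta}\,d\lambda(\zeta)=\frac1\pi\int_\C\frac{\phi(z-\zeta)}{\zeta}\,d\lambda(\zeta)
\]
is smooth and bounded, and $\db\PP\phi=\phi$. Boundedness follows by treating $|z-\zeta|<1$ and $|z-\zeta|\ge1$ separately. The other assertions are \cite[Theorem 1.2.2]{H} when $\phi$ has compact support. They extend to the general case because $\PP\phi$ is holomorphic off the support of $\phi$.

\subsection{Consistent good coverings.}

The next definition is that of \cite[\S4.5]{FS1}. Upper indices are taken modulo $J$ and lower indices modulo $L$.

\begin{definition}\label{cov}
Let $r_0,\eta_0>0$ and $\mu\in\R$. A \emph{consistent good covering} consists of
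\begin{itemize}
\item quasi-sectors $V^j=V(\alpha^j,\beta^j,\infty,\mu)$, $1\le j\le J$, which cover $\{X\in\C\ ;\ |X|>-\mu\}$, two non-consecutive ones having bounded intersection;
\item sectors $S_l=S(\alpha_l,\beta_l,\eta_0)$, $1\le l\le L$, which cover $\{0<|\eta|<\eta_0\}$, two non-consecutive ones being disjoint;
\item the quasi-sectors $V_l^j(\eta)=V(\alpha_l^j,\beta_l^j,r_0,\mu|\eta|)$, where
\[
\alpha_l^j=\alpha^j+\varphi_l+\delta,\qquad \beta_l^j=\beta^j+\varphi_l-\delta,\qquad \varphi_l=\tfrac12(\alpha_l+\beta_l).
\]
\end{itemize}
Here $\delta$ satisfies $\max_l(\beta_l-\alpha_l)\le\delta<\frac12\min_j(\beta^j-\alpha^{j+1})$, with $\alpha^{J+1}=\alpha^1+2\pi$.
\end{definition}

\section{The theorem of Ramis--Sibuya type.}

\subsection{Statement and principle of the proof.}

\begin{theorem}[Fruchard--Sch\"afke]\label{thm}
Let $p$ be a positive integer and let $V^j,S_l,V_l^j(\eta)$ be a consistent good covering, with $\mu$ of any sign. Given $\wt r_0>r_0$ and $\wt\mu>\mu$, put
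\[
\wt V_l^j(\eta)=V(\alpha_l^j-2\delta,\beta_l^j+2\delta,\wt r_0,\wt\mu|\eta|).
\]
Let $y_l^j(x,\eta)$ be bounded and holomorphic for $\eta\in S_l$, $x\in\wt V_l^j(\eta)$. Suppose that, for some $A,B,C>0$,
\begin{equation}\label{hyp}
|y_{l+1}^j-y_l^j|\le Ce^{-A/|\eta|^p},\qquad |y_l^{j+1}-y_l^j|\le Ce^{-B|x/\eta|^p}
\end{equation}
wherever these differences are defined. Set $\wt A=\min(A,Br_0^p)$.

Then there are holomorphic functions $a_n$ on $D(0,r_0)$ and $g_n^j$ on $V^j$, complex numbers $g_{nm}$ and a constant $\wt C$ such that, for all $j,l$ and all integers $n,N,M\ge0$,
\begin{align}
|a_n(x)|&\le\wt C\,\wt A^{-n/p}\,\Gamma\big(\tfrac np+1\big),\label{c1}\\
\Big|y_l^j(x,\eta)-\sum_{n<N}\Big(a_n(x)+g_n^j\big(\tfrac x\eta\big)\Big)\eta^n\Big|&\le\wt C\,\wt A^{-N/p}\,\Gamma\big(\tfrac Np+1\big)\,|\eta|^N,\label{c2}\\
|X|^M\Big|g_n^j(X)-\sum_{m=1}^{M-1}g_{nm}X^{-m}\Big|&\le\wt C\,\wt A^{-n/p}B^{-M/p}\,\Gamma\big(\tfrac{n+M}p+1\big).\label{c3}
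\end{align}
Here $|x|<r_0$ and $X\in V^j$, and in \eqref{c2} also $\eta\in S_l$ and $x\in V_l^j(\eta)$.
\end{theorem}

\noindent{\sc Remark.} In the terminology of \cite{FS1}, these inequalities say that $y_l^j$ has a composite expansion of Gevrey order $\frac1p$ and type $(\wt A^{-1/p},B^{-1/p})$. At $X=0$ the left side of \eqref{c3} is defined by continuity.

\medskip\noindent
\emph{Principle of the proof.} In the variables $t=1/\eta$ and $X=x/\eta$, both expansions take place at infinity. We cut off $y_l^j$ beyond $|x|=r_0$, so that it is defined for all $X\in V^j$ whatever the size of $t$. The cut-off destroys holomorphy. Up to an exponentially small error, this is repaired by subtracting one Cauchy transform, which does not depend on $j$. That transform is the slow part, and what remains is the fast part. The lemma below expands both parts in $1/t$, bounds the jumps of the fast coefficients, and then expands these coefficients in $1/X$.

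\subsection{A lemma in one variable.}\label{one}

A \emph{weight} is a positive, non-increasing, continuous and piecewise $C^1$ function $w$ on $[0,\infty)$ which is $O(r^{-N})$ at infinity for every $N$. Its \emph{moments} are
\[
m_N(w)=\int_0^\infty s^N|w'(s)|\,ds .
\]
Since $w(r)=\int_r^\infty|w'(s)|\,ds$, we have $m_0(w)=w(0)$ and $r^Nw(r)\le m_N(w)$.

Let $(U_k)$ be a finite covering of $\C$ by discs and infinite quasi-sectors. Fix a smooth partition of unity $(\theta_k)$, subordinate to it, which depends only on $\arg z$ for large $|z|$. (Join an angular partition near infinity to an arbitrary one by a radial cut-off.) Then
\[
K_0=1+\sup_{z}\sum_k|z\,\db\theta_k(z)|
\]
is finite. If $f_k$ is smooth on $U_k$ for each $k$, then $f=\sum_i\theta_if_i$ is smooth on $\C$. As $\sum\theta_i=1$, we have on $U_k$
\begin{equation}\label{glue}
f-f_k=\sum_i\theta_i\,(f_i-f_k),\qquad \db f=\sum_i\theta_i\,\db f_i+\sum_i(f_i-f_k)\,\db\theta_i .
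\end{equation}

\begin{definition}
A family of smooth functions $f_k:U_k\to\C$ is \emph{controlled} by the weight $w$ if, wherever the left sides are defined,
\[
|f_k(z)|\le w(0),\qquad |f_k(z)-f_i(z)|\le w(|z|),\qquad |z\,\db f_k(z)|\le w(|z|).
\]
\end{definition}

\begin{lemma}\label{lem}
If $(f_k)$ is controlled by $w$, there are numbers $c_n$ such that
\begin{equation}\label{exp}
\Big|f_k(z)-\sum_{n<N}c_nz^{-n}\Big|\le K\,m_N(w)\,|z|^{-N},\qquad |c_N|\le K\,m_N(w)
\end{equation}
for all $k$, all $N\ge0$ and all $z\in U_k\setminus\{0\}$. The constant $K=4K_0+1$ does not depend on $w$.
\end{lemma}

\begin{proof}
The function $f=\sum\theta_if_i$ is bounded. By \eqref{glue}, $|f-f_k|\le w(|z|)$ on $U_k$ and $|z\,\db f|\le K_0w(|z|)$ on $\C$. So $f-\PP\db f$ is a bounded entire function, hence a constant $c_0$. For $n\ge1$ put $c_n=\frac1\pi\int\zeta^{n-1}\db f(\zeta)\,d\lambda(\zeta)$. For $N\ge1$, the finite geometric series for $1/(z-\zeta)$ gives
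\[
z^N\Big(f(z)-\sum_{n<N}c_nz^{-n}\Big)=\frac1\pi\int_\C\zeta^{N-1}\Big(\frac1\zeta+\frac1{z-\zeta}\Big)\,\zeta\,\db f(\zeta)\,d\lambda(\zeta).
\]
Insert $|\zeta\,\db f(\zeta)|\le K_0\int_{|\zeta|}^\infty|w'(s)|\,ds$ and exchange the integrals. By \eqref{disc}, the modulus of the right side is at most
\[
K_0\int_0^\infty s^{N-1}\cdot4s\cdot|w'(s)|\,ds=4K_0\,m_N(w).
\]
Since $|z|^N|f-f_k|\le m_N(w)$, the first inequality follows for $N\ge1$. For $N=0$ it is a hypothesis. At order $N+1$ it shows that, on any unbounded $U_k$,
\begin{equation}\label{lim}
c_N=\lim_{z\to\infty}z^N\Big(f_k(z)-\sum_{n<N}c_nz^{-n}\Big).
\end{equation}
At order $N$ it then gives the bound for $c_N$.
\end{proof}

\noindent{\sc Remark.} By \eqref{lim}, the $c_n$ depend linearly on $(f_k)$. If the family depends on a parameter and $w$ does not, the limit \eqref{lim} is uniform in the parameter. By induction on $N$, the $c_N$ are therefore holomorphic on any open set of parameters on which $f_k(z)$ is holomorphic in the parameter for all large $z\in U_k$.

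\subsection{Beginning of the proof.}

From now on $C$ denotes constants that depend only on the data of the theorem and on the chosen cut-off functions. They never depend on the variables or on $n,N,M$. Put
\[
t=1/\eta,\qquad X=tx,\qquad w(r)=e^{-\wt Ar^p},\qquad \omega(r)=e^{-Br^p}.
\]
Then $m_N(w)=\wt A^{-N/p}\,\Gamma(\frac Np+1)$, and the choice of $\wt A$ ensures that
\begin{equation}\label{key}
\omega(|X|)\le w(|t|)\qquad\text{when } |x|\ge r_0 .
\end{equation}

Let $\eta\in S_l$, so that $|\arg\eta-\varphi_l|<\delta/2$. If $x\in V_l^j(\eta)$, then $X\in V^j$. If $X\in V^j$ and $|x|<\wt r_0$, then $x\in\wt V_l^j(\eta)$. With $T_l=\{1/\eta\ ;\ \eta\in S_l\}$, it is thus enough to study the bounded holomorphic functions
\begin{equation}\label{Y}
Y_l^j(X,t)=y_l^j(X/t,1/t),\qquad X\in V^j,\quad t\in T_l,\quad |X|<\wt r_0|t| .
\end{equation}

Add the discs $V^0=D(0,1+|\mu|)$ and $T_0=D(0,2/\eta_0)$, and set $Y_l^j=0$ if $j=0$ or $l=0$. Here $0$ is a new index, distinct from $J$ and $L$. Whatever the sign of $\mu$, both $(V^j)_{0\le j\le J}$ and $(T_l)_{0\le l\le L}$ are now coverings of $\C$ as in \S\ref{one}. For all indices we have
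\begin{equation}\label{jumps}
|Y_l^j|\le C,\qquad |Y_l^j-Y_k^j|\le Cw(|t|),\qquad |Y_l^j-Y_l^i|\le C\omega(|X|).
\end{equation}
Indeed, for consecutive original indices the last two bounds follow from \eqref{hyp}. For any other pair of distinct indices, $t$ (respectively $X$) stays in a bounded set, where the weight is bounded below.

Let $(\theta^j)$ be the partition of unity for $(V^j)$, and put
\[
Y_l(X,t)=\sum_{j=0}^J\theta^j(X)\,Y_l^j(X,t),\qquad t\in T_l,\quad |X|<\wt r_0|t| .
\]
This function is smooth, and holomorphic in $t$. By \eqref{jumps} and \eqref{glue},
\begin{equation}\label{Yl}
\begin{gathered}
|Y_l|\le C,\qquad |Y_l-Y_k|\le Cw(|t|),\\
|Y_l-Y_l^j|\le C\omega(|X|),\qquad |X\,\db_XY_l|\le C\omega(|X|).
\end{gathered}
\end{equation}

Finally, fix a smooth function $\kappa$ with compact support in $D(0,\wt r_0)$ and equal to $1$ on $D(0,r_0)$. Note that \eqref{key} holds whenever $x$ is in the support of $\db\kappa$. Products with $\kappa$ or $\db\kappa$ are extended by zero to $|x|\ge\wt r_0$. The functions with index $l=0$ defined below vanish identically, and we give them the value $0$ at $t=0$ too.

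\subsection{The slow part.}

For $x\in\C$ and $t\in T_l$ define
\[
u_l(x,t)=\frac1\pi\int_\C\frac{\db\kappa(\xi)\,Y_l(t\xi,t)}{x-\xi}\,d\lambda(\xi).
\]
This Cauchy transform is smooth in $(x,t)$, and
\begin{equation}\label{du}
\db_xu_l(x,t)=\db\kappa(x)\,Y_l(tx,t).
\end{equation}
In particular $u_l$ is holomorphic in $x$ for $|x|<r_0$.

Let $\xi$ be in the support of $\db\kappa$. At $X=t\xi$ we have $\bar t\,\db_t\big[Y_l(t\xi,t)\big]=\bar X\,\db_XY_l(X,t)$. So by \eqref{Yl} and \eqref{key}, the family of functions $t\mapsto Y_l(t\xi,t)$ on the covering $(T_l)$ is controlled by $Cw$. Integrating in $\xi$ and using \eqref{disc}, we find that
\begin{equation}\label{uc}
\big(u_l(x,\cdot)\big)_l\ \text{ is controlled by $Cw$, for every } x\in\C .
\end{equation}
Lemma~\ref{lem} and the remark after it give holomorphic functions $b_n$ on $D(0,r_0)$ with
\begin{equation}\label{slow}
\Big|u_l(x,t)-\sum_{n<N}b_n(x)t^{-n}\Big|\le Cm_N(w)|t|^{-N},\qquad |b_n(x)|\le Cm_n(w).
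\end{equation}

\subsection{The fast part.}

For all $X\in V^j$ and $t\in T_l$ define
\[
v_l^j(X,t)=\kappa(x)\,Y_l^j(X,t)-u_l(x,t),\qquad x=X/t .
\]
By \eqref{jumps} and \eqref{uc}, $|v_l^j|\le C$ and $|v_l^j-v_k^j|\le Cw(|t|)$. The chain rule and \eqref{du} give, for fixed $X$,
\[
\bar t\,\db_tv_l^j(X,t)=\bar x\,\db\kappa(x)\,\big(Y_l-Y_l^j\big)(X,t)-\bar t\,(\db_tu_l)(x,t).
\]
The first term is bounded by $Cw(|t|)$ because of \eqref{Yl} and \eqref{key}, and the second because of \eqref{uc}. Hence
\begin{equation}\label{vc}
\big(v_l^j(X,\cdot)\big)_l\ \text{ is controlled by $Cw$, for every } X\in V^j .
\end{equation}
Lemma~\ref{lem} gives functions $h_n^j$ on $V^j$, $0\le j\le J$, with
\begin{equation}\label{fast}
\Big|v_l^j(X,t)-\sum_{n<N}h_n^j(X)t^{-n}\Big|\le Cm_N(w)|t|^{-N},\qquad |h_n^j(X)|\le Cm_n(w).
\end{equation}
The function $v_l^j(\cdot,t)$ is holomorphic on $V^j\cap D(0,r_0|t|)$, hence on any bounded open part of $V^j$ once $|t|$ is large. By the remark after the lemma, the $h_n^j$ are holomorphic.

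\subsection{Study of the fast coefficients and end of the proof.}

Fix $X\in V^i\cap V^j$. The slow part cancels in the differences
\[
\Delta_l(t)=v_l^j(X,t)-v_l^i(X,t)=\kappa(X/t)\,\big(Y_l^j-Y_l^i\big)(X,t).
\]
Since $Y_l^j-Y_l^i$ is holomorphic and $x\,\db\kappa(x)$ is bounded, \eqref{jumps} shows that $|\Delta_l|$ and $|t\,\db\Delta_l|$ are at most $C\omega(|X|)$. The family $(\Delta_l)$ is also controlled by $Cw$, by \eqref{vc}. It is therefore controlled by the weight $s\mapsto C\min\big(w(s),\omega(|X|)\big)$. The substitution $\sigma=\wt As^p$ shows that the $n$-th moment of this weight is $Cw_n(|X|)$, where
\[
w_n(r)=\wt A^{-n/p}\int_{Br^p}^\infty\sigma^{n/p}e^{-\sigma}\,d\sigma .
\]
The coefficient bound of Lemma~\ref{lem}, whose constant does not depend on the weight, now reads
\[
|h_n^j(X)-h_n^i(X)|\le Cw_n(|X|).
\]

The function $w_n$ is itself a weight. The substitution $\sigma=Br^p$ gives its moments:
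\[
m_M(w_n)=\wt A^{-n/p}\int_0^\infty\Big(\frac\sigma B\Big)^{M/p}\sigma^{n/p}e^{-\sigma}\,d\sigma
=\wt A^{-n/p}B^{-M/p}\,\Gamma\big(\tfrac{n+M}p+1\big).
\]
Moreover $|h_n^j|\le Cm_n(w)=Cw_n(0)$ and $\db h_n^j=0$. So for each $n$ the family $(h_n^j)_j$ on the covering $(V^j)$ is controlled by $Cw_n$. A last application of Lemma~\ref{lem} gives numbers $g_{nm}$, $m\ge0$, with
\begin{equation}\label{last}
|X|^M\Big|h_n^j(X)-\sum_{m=0}^{M-1}g_{nm}X^{-m}\Big|\le Cm_M(w_n),\qquad |g_{n0}|\le Cm_n(w).
\end{equation}

Now move the constant terms to the slow part:
\[
a_n=b_n+g_{n0},\qquad g_n^j=h_n^j-g_{n0}.
\]
Then \eqref{last} gives \eqref{c3}, both of its inequalities being used when $M=0$. The bounds for $b_n$ and $g_{n0}$ give \eqref{c1}. Finally, $y_l^j(x,\eta)=u_l(x,t)+v_l^j(X,t)$ for $|x|<r_0$, so adding \eqref{slow} and \eqref{fast} gives \eqref{c2}. This proves Theorem~\ref{thm}.\hfill$\square$

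\subsection{Remarks and extensions.}

\noindent 1. The proof uses the functions $y_l^j$ and the hypothesis \eqref{hyp} only on the sets in \eqref{Y}. It yields \eqref{c2} whenever $\eta\in S_l$, $x/\eta\in V^j$ and $|x|<r_0$. In the variables $(X,\eta)$ there is thus no loss in the angles or in $\mu$; only the margin $\wt r_0>r_0$ is used.

\medskip\noindent 2. The exponential form of the weights served only to compute moments. Let $\Omega$ be any weight and $0<a\le br_0$. Replace the bounds in \eqref{hyp} by $C\Omega(a/|\eta|)$ and $C\Omega(b|x/\eta|)$. The same proof applies with
\[
w(r)=\Omega(ar),\qquad\omega(r)=\Omega(br),\qquad w_n(r)=a^{-n}\int_{br}^\infty s^n|\Omega'(s)|\,ds .
\]
It gives \eqref{c1}--\eqref{c3} with the right sides $\wt Ca^{-n}m_n(\Omega)$, $\wt Ca^{-N}m_N(\Omega)|\eta|^N$ and $\wt Ca^{-n}b^{-M}m_{n+M}(\Omega)$.

\medskip\noindent 3. In the example of Section~\ref{ex}, $A$ is arbitrary, $B$ and $r_0$ can be taken as close to $1$ as we like, and $g_{nm}=d_{n+m}$. So in the general statement neither $\wt A^{-1/p}$ nor $B^{-1/p}$ can be multiplied by a fixed factor smaller than $1$.

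\section{Historical remarks.}\label{hist}

The criterion in one variable is due to J.-P.~Ramis and Y.~Sibuya; see \cite{R,RS} and \cite[Theorem XI-2-3]{HS}. It corresponds to Lemma~\ref{lem} for holomorphic $f_k$ and $w(r)=e^{-Ar^p}$. A version for strongly regular sequences, proved with contour integrals, was given by A.~Lastra, S.~Malek and J.~Sanz \cite{LMS}. Related criteria hold for monomial asymptotics \cite{CMS} and for asymptotics with respect to an analytic germ \cite{MS}.

The ingredients of Lemma~\ref{lem} are classical. Gluing by a partition of unity and correcting by a Cauchy transform is the usual solution of the additive Cousin problem \cite[\S1.4]{H}. To our knowledge, the use of smooth splittings and $\db$ for flat cocycles on sectors goes back to B.~Malgrange \cite{M}; see C.~Sabbah \cite[Chapter II]{S} for several variables. Reading Gevrey or Carleman regularity from the decay of $\db f$ is the principle of E.~M.~Dyn'kin's pseudoanalytic extension \cite{D}.

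Theorem~\ref{thm} and its setting are due to Fruchard and Sch\"afke \cite{FS1}, who later presented the theory in the book \cite{FS2} and applied it to difference equations \cite{FS3}. We have taken from \cite{FS1} the plan of the proof: split off a slow part independent of $j$, expand both parts in $\eta$, and study the jumps of the fast coefficients. The incomplete Gamma function also occurs in their bound for these jumps.

What we add is the smooth splitting $\kappa Y_l^j=u_l+v_l^j$, and the observation that one lemma, uniform in the weight, then supplies every estimate. In comparison with \cite[\S\S5.1--5.5]{FS1}, this has three effects.
\begin{itemize}
\item The fast part is defined at once on the whole product $V^j\times T_l$. There is no need to compare contours belonging to neighbouring sectors, or to recover excluded directions by moving end points and invoking uniqueness.
\item The study of the $g_n^j$ in \cite[\S5.4]{FS1} uses circles whose radius depends on $X$, a further Cauchy--Heine formula, and separate arguments near the edges of $V^j$ and for bounded $X$. Here it consists of two applications of the lemma and one Gamma integral.
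\item The case $\mu<0$, treated separately in \cite[\S5.5]{FS1}, is covered by adding the disc $V^0$ with the function $0$.
\end{itemize}

\end{document}
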